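\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{defn}{{\sc Definition}}
\newtheorem{example}{{\sc Example}}
\newtheorem{fact}{{\sc Fact}}
\newenvironment{proof}{\noindent {\bf \sl Proof\/}:\enspace}
{\hfill $\blacksquare{}$ \vspace{12pt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\begin{document}

\title{{\sc Roberts' Theorem on Bounded Domains: \\ A Local Approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dominant strategy implementation with transfers, private values and at least three alternatives. Mishra and Sen proved that when values lie in open intervals, every neutral implementable social choice function maximizes a weighted sum of values. We remove neutrality and determine, up to tie-breaking, all onto implementable social choice functions on these domains. Each is an affine maximizer, except that the boundary between one pair of alternatives may be bent inside an explicit region where no third alternative can compete. We obtain a similar description of the unanimous rules on every open, convex, permutation-invariant domain. It yields a necessary and sufficient condition for the theorem of Mishra and Sen to hold on such a domain: a geometric index $\mu_i$ of the type spaces must satisfy $\mu_i+\mu_j\ge 0$ for every two agents. The proofs rest on a local form of Roberts' theorem.
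\end{abstract}

\section{Introduction}

When agents have quasi-linear utilities, transfers make it possible to implement the efficient social choice function in dominant strategies. The same can be done after attaching weights to the agents and constants to the alternatives. Roberts \cite{Roberts} proved that nothing else is possible if types are unrestricted and at least three alternatives can be chosen: every implementable social choice function is an {\em affine maximizer}.

On restricted domains, implementability is characterized by cycle monotonicity \cite{Rochet} and, if the domain is convex, by weak monotonicity \cite{Bikh,SY}. These conditions test a given rule, but they do not list the rules that pass the test. Much of the later work on Roberts' theorem gives new proofs \cite{LMN09,DN} or finds other settings in which affine maximization is forced. These include interdependent values \cite{JMM}, auction and selfish domains under additional axioms \cite{LMN03,NS}, the flexible domains of Carbajal, McLennan and Tourky \cite{CMT}, and some utilities that are not quasi-linear \cite{MMP}.

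The simplest restriction of all, a bound on the values, destroys this conclusion, as an example of Meyer-ter-Vehn and Moldovanu \cite{MM} shows. Mishra and Sen \cite{MS} recovered it by adding an axiom. If each agent's values range over an open interval, then every {\em neutral} implementable social choice function is a weighted welfare maximizer. Marchant and Mishra \cite{MaM} described the implementable rules for two alternatives under a range condition. For three or more alternatives and bounded values, the theorem of Mishra and Sen is the strongest result we know. It leaves two questions.

\medskip
\noindent {\em Which rules are implementable on interval domains if neutrality is dropped? On exactly which domains does neutrality force weighted welfare maximization?}

\subsection{Our Contribution}

We answer the first question for all onto rules, up to tie-breaking. We answer the second among all open, convex domains that are invariant under permutations of the alternatives.

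Both answers use one class of rules. Given an affine maximizer, call a vector of value differences between $a$ and $b$ {\em uncontested} if $a$ and $b$ outscore all other alternatives at every profile with these differences. A {\em bent affine maximizer} may redraw the boundary between $a$ and $b$, in any monotone way, at uncontested differences. Elsewhere it agrees with the affine maximizer. Our results are as follows.

\begin{itemize}
\item On open interval domains, the onto implementable rules are, up to tie-breaking, the onto bent affine maximizers, and only one pair of alternatives can have a bent boundary (Theorem \ref{th:interval}). In particular, a rule is an affine maximizer if it respects unanimous preferences whose margin exceeds half the length of the interval. The constant one half is sharp (Corollary \ref{cor:margin}).

\item On every open, convex, permutation-invariant domain, the unanimous implementable rules are, up to tie-breaking, the bent weighted welfare maximizers (Theorem \ref{th:convex}). Unanimity is implied by neutrality.

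\item Each such type space has an index $\mu_i\ge-\frac12$. All neutral implementable rules are weighted welfare maximizers if and only if $\mu_i+\mu_j\ge0$ whenever $i\ne j$ (Theorem \ref{th:index}). The condition holds for intervals and for all symmetric norm balls. It fails if two agents' values are subject to a budget.
\end{itemize}

The method has three steps.
\begin{itemize}
\item[S1] Near a profile at which three or more alternatives are tied, the rule is an affine maximizer.
\item[S2] The weights found at a tie among all alternatives govern the rule near every triple tie of the corresponding affine maximizer.
\item[S3] A departure from this affine maximizer at a contested profile can be carried to such a triple tie, which is a contradiction.
\end{itemize}

Several ingredients are borrowed. Choice sets, binary independence and the construction of a tie among all alternatives are adapted from \cite{MS}. Step S1 localizes the $P$-set argument of \cite{Roberts,LMN09} and the ordering argument of \cite{MS}. The bending construction generalizes the example of \cite{MM}. A related phenomenon appears in the relaxed affine minimizers that Christodoulou, Koutsoupias and Kov\'acs use for two-machine, two-task scheduling \cite{CKK}. To our knowledge, the three characterizations above are new.

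\section{Affine Maximizers and Bent Affine Maximizers}

There is a finite set $A$ of $m\ge3$ alternatives and a set $N=\{1,\dots,n\}$ of agents. Agent $i$ has a type $t_i$ in a nonempty, open and convex set $T_i\subseteq\R^A$, and $t_i^a$ is her value for $a$. Let $\T=\prod_iT_i$. A profile $t\in\T$ is a matrix whose {\em column} $t^a\in\R^n$ lists the values for $a$. For $x,y\in\R^n$, we write $x\ge y$ and $x\gg y$ for weak and strict inequality in all coordinates. The positive and negative parts of $x$ are $x^+$ and $x^-$, and $\one=(1,\dots,1)$. We use the convention $0\cdot\infty=0$.

The domain is {\bf symmetric} if each $T_i$ is invariant under permutations of $A$. It is an {\bf open interval domain} if $T_i=(\alpha_i,\beta_i)^A$ for all $i$, where the length $L_i=\beta_i-\alpha_i$ may be infinite.

A social choice function (SCF) is a map $f:\T\to A$. It is {\bf implementable} if there are payments $p_i:\T\to\R$ with
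\[
t_i^{f(t)}+p_i(t)\ \ge\ t_i^{f(s_i,t_{-i})}+p_i(s_i,t_{-i})\qquad\text{for all } i,\ t,\ s_i .
\]
It is {\bf weakly monotone} if $f(t)=a$ and $f(s_i,t_{-i})=b$ imply $t_i^a-t_i^b\ge s_i^a-s_i^b$.

\begin{fact}[Saks and Yu \cite{SY}]\label{fact:SY}
If $A$ is finite and every $T_i$ is convex, an SCF is implementable if and only if it is weakly monotone.
\end{fact}

An SCF satisfies {\bf positive association of differences (PAD)} if $f(s)=a$ whenever $f(t)=a$ and $s^a-t^a\gg s^b-t^b$ for all $b\ne a$. Changing one type at a time shows that weak monotonicity implies PAD \cite{Roberts}.

Let $\Delta=\{\lambda\in\R^n_+:\sum_i\lambda_i=1\}$. Given {\em parameters} $\lambda\in\Delta$ and $\kappa:A\to\R$, define the {\em scores} and the set of their maximizers by
\[
\sigma^a(t)=\lambda\cdot t^a-\kappa(a),\qquad W(t)=\arg\max_{a\in A}\sigma^a(t).
\]
An SCF is an {\bf affine maximizer} if, for some parameters, $f(t)\in W(t)$ for all $t$. It is a {\bf weighted welfare maximizer} if we can take $\kappa=0$.

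\begin{theorem}[Roberts \cite{Roberts}]\label{th:roberts}
If $T_i=\R^A$ for all $i$, every onto implementable SCF is an affine maximizer.
\end{theorem}

\subsection{Choice Sets, Neutrality and Unanimity}

The {\bf choice set} $C^f(t)$, or $C(t)$, consists of the alternatives $a$ such that $t$ lies in the closure of $f^{-1}(a)$. Under PAD, $a\in C(t)$ if and only if $a$ is chosen after every feasible strict increase of column $a$, which is the definition in \cite{MS}. Call $s$ an {\bf $a$-improvement} of $t$ if $s^a-t^a\ge s^b-t^b$ for all $b$. The improvement is {\em strict} if $\gg$ holds for all $b\neq a$.

\begin{lemma}\label{lem:basic}
Suppose $f$ satisfies PAD.
\begin{itemize}
\item[(P1)] $f(t)\in C(t)$, and $C(s)\subseteq C(t)$ for all $s$ near $t$.
\item[(P2)] If $a\in C(t)$ and $s$ is an $a$-improvement of $t$, then $a\in C(s)$. Moreover, $b\notin C(s)$ for every $b$ with $s^a-t^a\gg s^b-t^b$.
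\item[(P3)] If $C(t)=\{a\}$ and $s$ is an $a$-improvement of $t$, then $C(s)=\{a\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(P1) holds because $A$ is finite. If $a\in C(t)$ and $u$ is a strict $a$-improvement of $t$, then $f(u)=a$, by PAD applied to a point of $f^{-1}(a)$ close to $t$. In (P2), raising column $a$ of $s$ by $\epsilon\one$ gives such a profile $u$, so $a\in C(s)$. Now raise column $b$ by $2\epsilon\one$ as well. For small $\epsilon>0$ the result is a strict $a$-improvement of $t$ and a strict $b$-improvement of $s$. Hence $b\notin C(s)$. For (P3), lower column $a$ of $t$ by $\epsilon\one$. By (P1) the choice set is still $\{a\}$, and $s$ is a strict $a$-improvement of the new profile. Apply (P2).
\end{proof}

By (P2), adding a constant to all the values of one agent does not change $C$. We therefore extend $C$ to $\Omega=\prod_i\Omega_i$, where $\Omega_i$ is the set of vectors that differ from a member of $T_i$ by a constant vector. The set $\Omega$ is open and convex, and the properties of $C$ in Lemma \ref{lem:basic} hold on it. From now on, profiles range over $\Omega$ unless $f$ is being evaluated. A symmetric $T_i$ contains a constant vector, by averaging over permutations. So $0\in\Omega$ on symmetric domains.

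Two SCFs satisfying PAD {\bf differ only in tie-breaking} if they have the same choice sets. They then agree wherever the choice set is a singleton, and this is an open dense set by (P1) and (P2). An affine maximizer has $C=W$.

\begin{defn}
An SCF on a symmetric domain is {\bf neutral} if permuting the columns of a profile permutes its choice set in the same way. It is {\bf unanimous} if $f(t)=a$ whenever $t^a\gg t^b$ for all $b\ne a$.
\end{defn}

Under PAD, unanimity is equivalent to $C(0)=A$, by (P1) and (P2). Neutrality implies unanimity, since it makes the nonempty set $C(0)$ invariant under all permutations.

\begin{theorem}[Mishra and Sen \cite{MS}]\label{th:MS}
On an open interval domain, every neutral implementable SCF is a weighted welfare maximizer.
\end{theorem}

Theorems \ref{th:roberts} and \ref{th:MS} are not used below. Both follow from our results.

\subsection{Bending a Boundary}

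The following example is from \cite{MM}, as reported in \cite[Example 1]{MS}.

\begin{example}\label{ex:MM}
{\rm Let $A=\{a,b,c\}$ and $T_1=T_2=(0,1)^A$. Take $\lambda=(\frac12,\frac12)$, $\kappa(a)=\frac34$ and $\kappa(b)=\kappa(c)=0$. Maximize the score, except that $c$ is chosen whenever $t_1^c-t_1^b\ge\frac12$ and $t_2^b-t_2^c\ge\frac12$. With suitable tie-breaking this rule is onto and implementable, but it is not an affine maximizer.}
\end{example}

In the exceptional region, $b$ and $c$ both have scores above $\frac14$, while the score of $a$ is always below $\frac14$. The next definitions isolate this feature.

Fix parameters $(\lambda,\kappa)$ and $a\ne b$. Let $Q_{ab}=\{t^a-t^b:t\in\Omega\}$, which is a product of open intervals. The {\em fiber} of $x\in Q_{ab}$ is the convex set $\{t\in\Omega:t^a-t^b=x\}$. Put
\begin{align*}
H_{ab}&=\{x\in Q_{ab}:\lambda\cdot x\ge\kappa(a)-\kappa(b)\},\\
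F_{ab}&=\{x\in Q_{ab}:\sigma^c<\min(\sigma^a,\sigma^b)\text{ on the whole fiber of $x$, for all }c\ne a,b\}.
\end{align*}
A profile $t$ is {\bf uncontested} for $\{a,b\}$ if $t^a-t^b\in F_{ab}$. Then $a$ and $b$ have the two highest scores, so this can happen for at most one pair. A profile is {\bf contested} if it happens for no pair. Every profile with $|W(t)|\ge3$ is contested.

The set $F_{ab}$ is closed in $Q_{ab}$. Indeed, if $\sigma^c\ge\min(\sigma^a,\sigma^b)$ at a profile, a small increase of column $c$ makes the inequality strict, and it then survives small changes of column $a$. So the contested profiles form an open set.

Call $U\subseteq Q_{ab}$ {\em increasing} if $x\in U$, $y\in Q_{ab}$ and $y\ge x$ imply $y\in U$. Fix a linear order $\prec$ on $A$.

\begin{defn}
A {\bf bent affine maximizer} $g$ is given by parameters $(\lambda,\kappa)$ and, for each $a\prec b$, an increasing set $U_{ab}\subseteq Q_{ab}$ with $U_{ab}\setminus F_{ab}=H_{ab}\setminus F_{ab}$.
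\begin{itemize}
\item If $t$ is contested, $g(t)$ is the $\prec$-first element of $W(t)$.
\item If $t$ is uncontested for $\{a,b\}$ with $a\prec b$, then $g(t)=a$ if $t^a-t^b\in U_{ab}$, and $g(t)=b$ otherwise.
\end{itemize}
If $\kappa=0$, we call $g$ a {\bf bent weighted welfare maximizer}.
\end{defn}

Note that $C^g(t)=W(t)$ at every contested profile.

\begin{prop}[Implementability]\label{prop:impl}
Every bent affine maximizer is implementable.
\end{prop}
\begin{proof}
Near a contested profile, $g$ picks the $\prec$-first element of $W$. That rule is weakly monotone: if $\lambda_i>0$, add the two optimality inequalities, and if $\lambda_i=0$, the choice does not depend on $t_i$. Near a profile that is uncontested for $\{a,b\}$ with $a\prec b$, these two alternatives keep the two highest scores. As $U_{ab}$ and $H_{ab}$ agree outside $F_{ab}$, there $g$ picks $a$ if $t^a-t^b\in U_{ab}$ and $b$ otherwise. That rule is weakly monotone because $U_{ab}$ is increasing.

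We now pass from local to global monotonicity, as in \cite{AK}. Fix $t$, $i$ and $s_i$. For $\theta\in[0,1]$, let $w(\theta)$ be the coordinate of $s_i-t_i$ at the alternative $g(t_i+\theta(s_i-t_i),t_{-i})$. By the previous paragraph, $w$ is nondecreasing in a neighborhood of each $\theta$. Hence $w(0)\le w(1)$, which is weak monotonicity. Fact \ref{fact:SY} completes the proof.
\end{proof}

The next lemma supplies our counterexamples. It is proved in Appendix A.

\begin{lemma}\label{lem:bend}
Let the domain be symmetric, and let $\lambda_1,\lambda_2>0$ and $\lambda_i=0$ for $i>2$. Suppose that $W(\tau)=A$ for some $\tau$, that $\kappa(a)=\kappa(b)$, and that $F_{ab}$ has an interior point $x^*$ with $\lambda\cdot x^*=0$ and $x^*_1\ne0$. Then some bent affine maximizer with parameters $(\lambda,\kappa)$ is not an affine maximizer for any parameters. If $\kappa=0$, it can be chosen neutral.
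\end{lemma}

\section{A Local Version of Roberts' Theorem}

In this section and the next, $f$ is an SCF satisfying PAD. The {\em spread} of a vector is its largest coordinate minus its smallest. A {\em cube} with center $\tau$ is a set
\[
B=\{t:\text{the spread of }t_i-\tau_i\text{ is less than }\ell_i\text{ for all }i\},\qquad \ell_i\in(0,\infty].
\]
Every profile is the center of a cube contained in $\Omega$. For an open interval domain, $\Omega$ itself is the cube with center $0$ and $\ell_i=L_i$. The following is a form of \cite[Proposition 1]{MS}.

\begin{prop}[Binary Independence]\label{prop:BI}
Let $s$ and $t$ belong to a cube $B\subseteq\Omega$, and let $a\ne b$. If $a\in C(t)$, $b\in C(s)$ and $s^a-s^b\ge t^a-t^b$, then $a\in C(s)$.
\end{prop}
\begin{proof}
\step{Step 1:} We show that $a\in C(t)$ and $b\in C(s)$ rule out $s^a-s^b\gg t^a-t^b$. Suppose not. Add constants to the types in $s$ so that $s^b=t^b$. Then $s^a\gg t^a$. Let $u$ be the entrywise minimum of $s$ and $t$. The spread of a minimum of two vectors is at most the larger of their spreads, so $u\in B$. Since $u^a=t^a$, the profile $u$ is an $a$-improvement of $t$, and $a\in C(u)$. But $u$ is also a $b$-improvement of $s$, with $u^b-s^b=0\gg u^a-s^a$. So $a\notin C(u)$ by (P2), a contradiction.

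\step{Step 2:} Under the hypotheses of the proposition, suppose $a\notin C(s)$. Obtain $s'\in B$ from $s$ by raising column $a$ by $2\epsilon\one$ and column $b$ by $\epsilon\one$. For small $\epsilon>0$, (P1) gives $a\notin C(s')$. Step 1, applied to $s$, $s'$ and the pair $(b,c)$, excludes every $c\ne a,b$ from $C(s')$. So $b\in C(s')$. This contradicts Step 1 for $t$ and $s'$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $\Gamma\subseteq\Omega$ be a connected set on which $t^a-t^b$ is constant and $C(t)\subseteq\{a,b\}$. Then $C$ is constant on $\Gamma$.
\end{lemma}
\begin{proof}
Let $s\in\Gamma$ be near $t\in\Gamma$. Then $C(s)\subseteq C(t)$. If $a\in C(t)$, then either $a\in C(s)$ or $b\in C(s)$, and in the second case $a\in C(s)$ by Proposition \ref{prop:BI}. The same holds for $b$. So $C$ is locally constant on $\Gamma$.
\end{proof}

\begin{prop}[Local Affine Maximization]\label{prop:local}
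Suppose $S=C(\tau)$ has at least three elements. Then there is $\lambda\in\Delta$ such that, for all $t$ near $\tau$,
\[
C(t)=\arg\max_{a\in S}\ \lambda\cdot(t^a-\tau^a).
\]
\end{prop}
\begin{proof}
Translate so that $\tau=0$. Choose $\epsilon>0$ so that the cube $B$ with center $0$ and all $\ell_i=\epsilon$ lies in $\Omega$, and $C\subseteq S$ on $B$. Let $Q=(-\epsilon,\epsilon)^n$. For distinct $a,b\in S$, define
\[
P_{ab}=\{t^a-t^b:\ t\in B,\ a\in C(t)\}\subseteq Q .
\]
Proposition \ref{prop:BI} gives
\begin{equation}\label{eq:beat}
t\in B,\quad b\in C(t),\quad t^a-t^b\in P_{ab}\quad\Longrightarrow\quad a\in C(t).
\end{equation}
Since $0\in P_{ab}$, two members of $S$ with equal columns are both in $C(t)$ or both outside it.

\step{Step 1:} All the sets $P_{ab}$ are equal. Let $x\in P_{ab}$. Consider the profile with $x$ in column $a$ and zeros elsewhere. If its choice set contains an alternative other than $a$, then it contains $b$, and hence $a$ by (\ref{eq:beat}). So it contains $a$ in any case, and $x\in P_{ac}$ for all $c\in S\setminus\{a\}$.

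Next consider the profile with $-x$ in column $b$ and zeros elsewhere. Its choice set contains $a$: by (\ref{eq:beat}) if it contains $b$, and by equality of columns otherwise. It therefore contains every $c\in S\setminus\{b\}$, and $x\in P_{cb}$. As $|S|\ge3$, these two moves connect all ordered pairs. Call the common set $P$. By (\ref{eq:beat}), for $t\in B$ and $a\in S$,
\begin{equation}\label{eq:P}
a\in C(t)\quad\Longleftrightarrow\quad t^a-t^b\in P\text{ for all }b\in S\setminus\{a\}.
\end{equation}

\step{Step 2:} Apply (\ref{eq:P}) to the profile with $x$ in column $a$ and zeros elsewhere. By (P1) and (P2), $P$ is closed in $Q$ and increasing, contains $0$, and contains no $x\ll0$. Since choice sets are nonempty, each $x\in Q$ satisfies $x\in P$ or $-x\in P$.

Further, if $x,y\in P$ and $x+y\in Q$, then $x+y\in P$. To see this, put $x+y$ in column $a$, $y$ in column $b$, and zeros elsewhere. This profile lies in $B$. By (\ref{eq:beat}), if its choice set contains some $c\ne a,b$, then it contains $b$. If it contains $b$, then it contains $a$. So it contains $a$, and $x+y\in P_{ac}=P$.

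\step{Step 3:} For $\|x\|_\infty<\epsilon/2$, let $\gamma(x)=\max\{r:x-r\one\in P\}$. By Step 2, the maximum exists and lies in $[\min_ix_i,\max_ix_i]$. Also, $x\in P$ if and only if $\gamma(x)\ge0$.

Let $x$ and $y$ be near $0$. Adding $x-\gamma(x)\one\in P$ and $y-\gamma(y)\one\in P$ gives $\gamma(x+y)\ge\gamma(x)+\gamma(y)$. For $r$ slightly above $\gamma(x)$ we have $x-r\one\notin P$, hence $-x+r\one\in P$. So $\gamma(-x)\ge-\gamma(x)$. Superadditivity and $\gamma(0)=0$ turn this into an equality. Being odd and superadditive, $\gamma$ is additive near $0$. Since $|\gamma(x)|\le\|x\|_\infty$, it is linear near $0$, say $\gamma(x)=\lambda\cdot x$. The bounds $\min_ix_i\le\gamma(x)\le\max_ix_i$ give $\lambda\in\Delta$. Now (\ref{eq:P}) is the required formula.
\end{proof}

\section{From Local to Global Structure}

A {\bf total tie} is a profile $\tau$ with $C(\tau)=A$. Its parameters are the vector $\lambda$ of Proposition \ref{prop:local} and $\kappa(a)=\lambda\cdot\tau^a$.

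\begin{prop}[Propagation]\label{prop:prop}
Let $\tau$ be a total tie, and compute scores with its parameters. Then $C=W$ in a neighborhood of every profile $t$ with $|W(t)|\ge3$.
\end{prop}
\begin{proof}
Call a profile {\em regular} if $C=W$ near it. The regular profiles form an open set containing $\tau$. Let $t_r=\tau+r(t-\tau)$ for $r\in[0,1]$. Then $\sigma^a(t_r)=r\sigma^a(t)$, so $W(t_r)=W(t)$ for $r>0$. Suppose $t$ is not regular. Let $r^*>0$ be the least $r$ for which $t_r$ is not regular, and put $u=t_{r^*}$. By (P1), $C(u)\supseteq W(t)$. Proposition \ref{prop:local} then gives $\lambda'\in\Delta$ such that, for $s$ near $u$,
\begin{equation}\label{eq:loc}
C(s)=\arg\max_{d\in C(u)}\lambda'\cdot(s^d-u^d).
\end{equation}

Take $r<r^*$ so close to $r^*$ that (\ref{eq:loc}) holds near $t_r$. Pick $a\in W(t)$. At $t_r$, both (\ref{eq:loc}) and the formula $C=W$ have $a$ tied at the top with another alternative. Add a small vector $z$ to column $a$ of $t_r$. According to (\ref{eq:loc}), $a$ stays in the choice set if and only if $\lambda'\cdot z\ge0$. According to $C=W$, it stays if and only if $\lambda\cdot z\ge0$. Hence $\lambda'=\lambda$.

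Now $\lambda\cdot(t_r^d-u^d)=(r-r^*)\sigma^d(t)$. Since $a\in C(t_r)$ and $r<r^*$, formula (\ref{eq:loc}) gives $\sigma^d(t)\ge\sigma^a(t)$ for every $d\in C(u)$. Thus $C(u)=W(t)=W(u)$. With this and $\lambda'=\lambda$, formula (\ref{eq:loc}) says that $C=W$ near $u$. So $u$ is regular, a contradiction.
\end{proof}

The next result reduces both of our characterizations to a single implication.

\begin{prop}[Reduction]\label{prop:red}
Suppose the parameters $(\lambda,\kappa)$ satisfy, for all $s$ and all $a\ne b$,
\begin{equation}\label{eq:K}
W(s)=\{a\}\text{ and }C(s)=\{b\}\quad\Longrightarrow\quad s^a-s^b\in F_{ab}.
\end{equation}
Then $f$ differs only in tie-breaking from a bent affine maximizer with these parameters.
\end{prop}
\begin{proof}
\step{Step 1:} Let $a\in W(s)$ and $b\in C(s)\setminus W(s)$. Raise column $a$ by $\epsilon\one$ and column $b$ by $2\epsilon\one$. For small $\epsilon>0$, the new profile has $W=\{a\}$ and $C=\{b\}$. Since $F_{ab}$ is closed, (\ref{eq:K}) gives $s^a-s^b\in F_{ab}$.

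It follows that $C\subseteq W$ on the open set of contested profiles. In fact $C=W$ there, by (P1), since any member of $W$ becomes its only member after a small increase of its column. It also follows that $C(s)\subseteq\{a,b\}$ if $s$ is uncontested for $\{a,b\}$. Otherwise $s$ would be uncontested for a second pair. By Lemma \ref{lem:const}, $C$ is constant on the fiber of each $x\in F_{ab}$.

\step{Step 2:} For $a\prec b$, let
\[
U_{ab}=(H_{ab}\setminus F_{ab})\cup\{x\in F_{ab}:a\in C\text{ on the fiber of }x\}.
\]
We show that this set is increasing. As $Q_{ab}$ is convex, it suffices to check this near each $x\in Q_{ab}$. Near $x\notin F_{ab}$, the set coincides with $H_{ab}$. For $x\in F_{ab}$, fix $t$ in its fiber, and let $t(y)$ be $t$ with column $a$ replaced by $t^b+y$. For $y$ near $x$, the alternatives $a$ and $b$ have the two highest scores at $t(y)$. Hence $y\in U_{ab}$ if and only if $a\in C(t(y))$. This holds by definition if $y\in F_{ab}$, and because $t(y)$ is contested if $y\notin F_{ab}$. By (P2), the condition $a\in C(t(y))$ is preserved when $y$ increases.

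\step{Step 3:} Let $g$ be the bent affine maximizer defined by these sets. By Step 1, $g(t)\in C^f(t)$ for all $t$, so $C^g\subseteq C^f$ by (P1). Conversely, let $a\in C^f(t)$. After any small strict increase of column $a$ we have $C^f=\{a\}$, so $g$ chooses $a$. Hence $a\in C^g(t)$.
\end{proof}

\section{Open Interval Domains without Neutrality}

Throughout this section the domain is an open interval domain. The set $\Omega$ depends only on the lengths $L_i$, so we may represent profiles with $t_i\in(0,L_i)^A$. For every pair, $Q_{ab}=Q=\prod_i(-L_i,L_i)$. The first lemma adapts a construction from \cite[Section 6]{MS} to bounded intervals.

\begin{lemma}\label{lem:tie}
Every onto SCF satisfying PAD has a total tie.
\end{lemma}
\begin{proof}
For each alternative, pick a profile at which it is chosen. Let $z$ and $y$ be the coordinatewise minimum and maximum of all the columns of these profiles. Let $t[a,\theta]$ have $z+\theta(y-z)$ in column $a$ and $z$ in all other columns. By (P2), $a\in C(t[a,1])$. By (P1), there is a least $\theta_a\in[0,1]$ with $a\in C(t[a,\theta_a])$. Fix $b$ with $\theta_b=0$. It exists because all the profiles $t[a,0]$ are the same.

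We claim that $b\in C(t[a,\theta_a])$ for each $a$. This is clear if $\theta_a=0$. For $\theta<\theta_a$, the set $C(t[a,\theta])$ contains some $c\ne a$. Columns $b$ and $c$ both equal $z$, so the set contains $b$, by Proposition \ref{prop:BI} if $c\ne b$. The claim follows from (P1).

Let $\tau^a=z+\theta_a(y-z)$ for all $a$, and pick $c\in C(\tau)$. If $c\ne b$, comparing $\tau$ with $t[c,\theta_c]$ in Proposition \ref{prop:BI} gives $b\in C(\tau)$. So $b\in C(\tau)$ in any case. Comparing $\tau$ with $t[a,\theta_a]$ now gives $a\in C(\tau)$ for every $a\neq b$.
\end{proof}

Given parameters, put $\Lambda=\sum_i\lambda_iL_i\in(0,\infty]$ and $k_{ab}=\min_{c\ne a,b}\kappa(c)$. On the fiber of $x$, the value $t_i^a$ ranges over $(x_i^+,L_i-x_i^-)$ and $t_i^b$ ranges over $(x_i^-,L_i-x_i^+)$. Independently of these, the best score among the other alternatives ranges over $(-k_{ab},\Lambda-k_{ab})$. Therefore
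\begin{equation}\label{eq:F}
F_{ab}=\{x\in Q:\ \lambda\cdot x^+-\kappa(a)\ge\Lambda-k_{ab}\ \text{ and }\ \lambda\cdot x^--\kappa(b)\ge\Lambda-k_{ab}\}.
\end{equation}

We can now state the first main result.

\begin{theorem}\label{th:interval}
Consider an open interval domain.
\begin{itemize}
\item[(a)] Every onto SCF satisfying PAD, and so every onto implementable SCF, differs only in tie-breaking from a bent affine maximizer whose parameters satisfy
\begin{equation}\label{eq:spread}
\max_c\kappa(c)-\min_c\kappa(c)<\Lambda .
\end{equation}
\item[(b)] Every bent affine maximizer satisfying (\ref{eq:spread}) is onto and implementable.
\item[(c)] Under (\ref{eq:spread}), the set $F_{ab}$ in (\ref{eq:F}) is nonempty for at most one pair $\{a,b\}$. Such a pair has the two smallest constants and satisfies
\begin{equation}\label{eq:gap}
2k_{ab}-\kappa(a)-\kappa(b)>\Lambda .
\end{equation}
\end{itemize}
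\end{theorem}
\begin{proof}
(a) Take the parameters of a total tie $\tau$. They satisfy (\ref{eq:spread}), since $\kappa(c)=\lambda\cdot\tau^c\in(0,\Lambda)$. We verify (\ref{eq:K}). Let $W(s)=\{a\}$ and $C(s)=\{b\}$, and suppose that $x=s^a-s^b\notin F_{ab}$. Write $k=k_{ab}$ and $D=\kappa(a)-\kappa(b)$. Then $\lambda\cdot x>D$.

\step{Step 1:} There is $x'\in Q$ with $x'\le x$, $\lambda\cdot x'=D$ and $\lambda\cdot x'^-\in\{\lambda\cdot x^-,-D\}$. If $-\lambda\cdot x^-\le D$, take $x'=\theta x^+-x^-$ for a suitable $\theta\in[0,1)$. Otherwise, take $x'\le-x^-$ with $\lambda\cdot x'=D$. This is possible in $Q$ because $D>-\Lambda$.

\step{Step 2:} The fiber of $x'$ contains a profile $t$ with $a\in W(t)$ and $|W(t)|\ge3$. Put $y=\lambda\cdot x'^-$. On this fiber, $a$ and $b$ have a common score, which ranges over $(y-\kappa(b),\Lambda-y-\kappa(a))$. The best of the other scores ranges independently over $(-k,\Lambda-k)$. We need these two intervals to meet, that is,
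\[
y-\kappa(b)<\Lambda-k\qquad\text{and}\qquad -k<\Lambda-y-\kappa(a).
\]
If $y=-D$, both inequalities follow from (\ref{eq:spread}). Suppose $y=\lambda\cdot x^-$. Since $\lambda\cdot x>D$, the second inequality in (\ref{eq:F}) implies the first. So $x\notin F_{ab}$ gives $y-\kappa(b)<\Lambda-k$. Since $a\in W(s)$, we also have $-k<\sigma^a(s)<\Lambda-y-\kappa(a)$.

\step{Step 3:} By Proposition \ref{prop:prop}, $a\in C(t)$. As $\Omega$ is a cube and $x\ge x'$, Proposition \ref{prop:BI} gives $a\in C(s)$, a contradiction. So (\ref{eq:K}) holds, and Proposition \ref{prop:red} proves (a).

\medskip
(b) Implementability is Proposition \ref{prop:impl}. By (\ref{eq:spread}), some profile has all scores equal. This profile is contested, so every alternative is chosen near it.

\medskip
(c) If $x\in F_{ab}$, then $\Lambda<\infty$. Add the two inequalities in (\ref{eq:F}) and use $\lambda\cdot(x^++x^-)<\Lambda$. This gives (\ref{eq:gap}). Together with (\ref{eq:spread}), it implies $k_{ab}>\max(\kappa(a),\kappa(b))$, which can hold for only one pair.
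\end{proof}

If $\Lambda=\infty$, nothing can be bent, and we recover Theorem \ref{th:roberts}. In Example \ref{ex:MM}, formula (\ref{eq:F}) gives
\[
F_{cb}=\{x\in Q:x_1\ge\tfrac12,\ x_2\le-\tfrac12\}\cup\{x\in Q:x_1\le-\tfrac12,\ x_2\ge\tfrac12\}.
\]
The example awards the whole first piece to $c$. By the theorem, every failure of Roberts' theorem on an open interval domain comes from redrawing one boundary in a region of this kind.

We can also say how much unanimity is needed to prevent a failure. Let all $L_i$ be finite and $\delta\in[0,1)$. Call $f$ {\bf $\delta$-unanimous} if $f(t)=a$ whenever $t_i^a-t_i^b>\delta L_i$ for all $i$ and all $b\ne a$. The requirement gets weaker as $\delta$ grows.

\begin{cor}\label{cor:margin}
Let $n\ge2$ and let all $L_i$ be finite. Every $\delta$-unanimous implementable SCF is an affine maximizer if and only if $\delta\le\frac12$.
\end{cor}
\begin{proof}
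Under (\ref{eq:spread}), each $x\in F_{ab}$ has both a positive and a negative coordinate, by (\ref{eq:F}).

Let $f$ be $\delta$-unanimous and implementable, with $\delta\le\frac12$. It is onto, so Theorem \ref{th:interval} applies. Fix $d\in A$ and $\delta'\in(\delta,1)$. Consider a profile with $t_i^d-t_i^e=\delta'L_i$ for all $i$ and all $e\ne d$. It is contested, and $f$ chooses $d$. So $\kappa(d)-\kappa(e)\le\delta'\Lambda$ for all $e$. Letting $\delta'\downarrow\delta$, we see that any two constants differ by at most $\Lambda/2$. Then (\ref{eq:gap}) fails for all pairs, every profile is contested, and $f(t)\in W(t)$ everywhere.

Now let $\delta>\frac12$. Choose $\lambda$ supported on $\{1,2\}$ with $\lambda_1L_1=\lambda_2L_2$. Put $\kappa(a)=\kappa(b)=0$ and $\kappa(c)=\delta\Lambda$ for all other $c$. For $2(1-\delta)<\theta<1$, the vector $x^*=(\theta L_1,-\theta L_2,0,\dots,0)$ is interior to $F_{ab}$, and $\lambda\cdot x^*=0$. Lemma \ref{lem:bend} gives a bent affine maximizer $g$ that is not an affine maximizer. Suppose $t_i^d-t_i^e>\delta L_i$ for all $i$ and all $e\ne d$. Then $W(t)=\{d\}$. The profile is contested, since an uncontested pair would have to contain $d$, and $t^d-t^e\gg0$. So $g(t)=d$, and $g$ is $\delta$-unanimous.
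\end{proof}

\section{Symmetric Convex Domains}

In this section the $T_i$ are arbitrary open, convex and symmetric sets, which may differ across agents. Scores are computed with $\kappa=0$. The sets $Q_{ab}$ and $F_{ab}$ are then the same for all pairs, and we write $Q$ and $F$.

Binary independence is now available only locally. In its place we use the following operation. If $u\in\Omega_i$ and $u^a\ge u^b$, we may {\em shift} any amount $e\in[0,u^a-u^b]$ from $a$ to $b$, replacing $(u^a,u^b)$ by $(u^a-e,u^b+e)$. The result is a convex combination of $u$ and a permutation of $u$, so it lies in $\Omega_i$. A shift toward $b$ is a $b$-improvement.

\begin{lemma}\label{lem:third}
Let $a,b,c$ be distinct. For every $u\in\Omega_i$ there is $v\in\Omega_i$ with $v^a-v^b=u^a-u^b$ and $v^c\ge\min(v^a,v^b)$.
\end{lemma}
\begin{proof}
Say $u^a\ge u^b$. If $u^c\ge u^b$, take $v=u$. Otherwise exchange coordinates $b$ and $c$. This puts $c$ above $b$ and increases the difference between $a$ and $b$. Scale the result toward $0$ until the difference is restored.
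\end{proof}

\begin{lemma}\label{lem:slide}
Let $x\in Q\setminus F$ with $\lambda\cdot x>0$. There is $x'\in Q\setminus F$ with $\lambda\cdot x'=0$ such that $x_i'=x_i$ if $x_i\le0$, and $0\le x_i'\le x_i$ if $x_i>0$.
\end{lemma}
\begin{proof}
Since $x\notin F$ and $\lambda\cdot x>0$, there are a profile $t$ with $t^a-t^b=x$ and an alternative $c\ne a,b$ with $\sigma^c(t)\ge\sigma^b(t)$. Take in turn each agent with $t_i^a>\max(t_i^b,t_i^c)$, and shift value continuously from $a$ to $c$ until $t_i^a=\max(t_i^b,t_i^c)$. This preserves $\sigma^c\ge\sigma^b$. If $\lambda\cdot(t^a-t^b)$ reaches zero during the process, stop and let $x'$ be the current difference.

Otherwise the process ends with a difference $y$ such that $\lambda\cdot y>0$, and $t_i^c\ge t_i^a$ for every agent with $y_i>0$. By Lemma \ref{lem:third}, we can change the types of the agents with $y_i\le0$, without changing $y$, so that they too have $t_i^c\ge t_i^a$. Multiply the types of the agents with $y_i>0$ by $\theta=(\lambda\cdot y^-)/(\lambda\cdot y^+)\in[0,1)$. The new profile has difference $x'=\theta y^+-y^-$ and satisfies $\sigma^c\ge\sigma^a=\sigma^b$. So $x'$ is as required.
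\end{proof}

\begin{theorem}\label{th:convex}
On an open, convex and symmetric domain, every unanimous SCF satisfying PAD differs only in tie-breaking from a bent weighted welfare maximizer. Conversely, every bent weighted welfare maximizer is unanimous and implementable.
\end{theorem}
\begin{proof}
For the converse, use Proposition \ref{prop:impl}. The profile $0$ is contested, so its choice set is $W(0)=A$, which is unanimity.

Let $f$ be unanimous and satisfy PAD. Then $0$ is a total tie. Let $(\lambda,0)$ be its parameters. By Proposition \ref{prop:prop}, $C=W$ near every profile with $|W|\ge3$. We verify (\ref{eq:K}) in three steps.

\step{Step 1:} If $W(t)=\{a,b\}$, then $C(t)\subseteq\{a,b\}$. Suppose $d\in C(t)\setminus\{a,b\}$. After a small increase of column $d$, we may assume $C(t)=\{d\}$. Let $G=\sigma^a(t)-\sigma^d(t)>0$, and put $e_a=(t^a-t^d)^+$ and $e_b=(t^b-t^d)^+$. Both $\lambda\cdot e_a$ and $\lambda\cdot e_b$ are at least $G$. For $\theta\in[0,G/3]$, move the vector $\theta e_a/(\lambda\cdot e_a)$ from column $a$ to column $d$, and the vector $\theta e_b/(\lambda\cdot e_b)$ from column $b$ to column $d$.

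The result $t(\theta)$ lies in $\Omega$. Indeed, it is a convex combination of $t$ and the two profiles obtained by shifting all of $e_a$, or all of $e_b$, to $d$, with weight at most $\frac13$ on each of these two. It is a $d$-improvement of $t$, so $C(t(\theta))=\{d\}$ by (P3). Along the path, $\sigma^a=\sigma^b$ falls by $\theta$ and $\sigma^d$ rises by $2\theta$. Hence a third score reaches $\sigma^a$ at some first $\theta\le G/3$. There $|W|\ge3$, so $C=W\ni a$, a contradiction.

\step{Step 2:} If $W(t)=\{a,b\}$ and $t^a-t^b\notin F$, then $C(t)=\{a,b\}$. The fiber through $t$ contains a profile at which a third score is at least $\sigma^a=\sigma^b$. On the segment from $t$ to that profile, let $u$ be the first point with $|W(u)|\ge3$. On $[t,u)$ we have $W=\{a,b\}$. So $C$ is constant on $[t,u)$, by Step 1 and Lemma \ref{lem:const}. Since $C=W$ near $u$, the constant is $\{a,b\}$.

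\step{Step 3:} Let $W(s)=\{a\}$ and $C(s)=\{b\}$, and suppose $x=s^a-s^b\notin F$. Take $x'$ from Lemma \ref{lem:slide}. For $\theta\in[0,1]$, shift the vector $\theta(x-x')/2$ from column $a$ to column $b$. These shifts are feasible, and by (P3) the choice set remains $\{b\}$. The difference moves from $x$ to $x'$, so $\sigma^a-\sigma^b$ is positive for $\theta<1$ and zero for $\theta=1$. Let $u$ be the first profile on the path with $W(u)\ne\{a\}$. Then $a\in W(u)$, and there are three cases.
\begin{itemize}
\item If $|W(u)|\ge3$, then $a\in C(u)$ by Proposition \ref{prop:prop}.
\item If $W(u)=\{a,d\}$ with $d\ne b$, then $b\notin C(u)$ by Step 1.
\item If $W(u)=\{a,b\}$, then $u^a-u^b=x'\notin F$, and $a\in C(u)$ by Step 2.
\end{itemize}
Each case contradicts $C(u)=\{b\}$. So (\ref{eq:K}) holds, and Proposition \ref{prop:red} applies.
\end{proof}

It remains to decide when bending is possible. Fix distinct $a,b,c$. On the open interval $I_i=\{u^a-u^b:u\in T_i\}$, define
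\[
h_i(y)=\sup\Big\{u^c-\frac{u^a+u^b}{2}:\ u\in T_i,\ u^a-u^b=y\Big\}.
\]
The {\bf index} of $T_i$ is
\[
\mu_i=\inf_{y\in I_i,\ y>0}\ \frac{h_i(y)}{y}.
\]
It measures how far agent $i$ can place a third alternative above the midpoint of two others, relative to the gap between them. By symmetry, it does not depend on $a,b,c$. Lemma \ref{lem:third} gives $\mu_i\ge-\frac12$.

\begin{theorem}\label{th:index}
On an open, convex and symmetric domain, the following are equivalent.
\begin{itemize}
\item[(i)] Every neutral implementable SCF is a weighted welfare maximizer.
\item[(ii)] Every unanimous implementable SCF is a weighted welfare maximizer.
\item[(iii)] $\mu_i+\mu_j\ge0$ for all $i\ne j$.
\end{itemize}
\end{theorem}
\begin{proof}
The function $h_i$ is even and concave, and $h_i(0)>0$ because $0$ is interior to $\Omega_i$. Either $h_i\equiv\infty$ and $\mu_i=\infty$, or $h_i$ is finite and continuous. In the second case, concavity gives $h_i(y)>(y/y')h_i(y')\ge\mu_iy$ for $0<y<y'$ in $I_i$. Hence
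\begin{equation}\label{eq:strict}
h_i(y)>\mu_i|y|\qquad\text{for all }y\in I_i .
\end{equation}
On the fiber of $x$ we have $\min(\sigma^a,\sigma^b)=\frac12(\sigma^a+\sigma^b)-\frac12|\lambda\cdot x|$. The suprema defining the $h_i$ are not attained, since the $T_i$ are open. Therefore
\begin{equation}\label{eq:Fh}
F=\Big\{x\in Q:\ \sum_i\lambda_ih_i(x_i)\le-\tfrac12|\lambda\cdot x|\Big\}.
\end{equation}

\step{(iii) implies (ii):} By Theorem \ref{th:convex}, it suffices to show that $F$ is empty for every $\lambda\in\Delta$. This is clear if some agent with $\lambda_i>0$ has $\mu_i=\infty$. Otherwise (\ref{eq:strict}) gives $\sum_i\lambda_ih_i(x_i)>\sum_i\mu_i\lambda_i|x_i|$. If no index is negative, the right side is nonnegative. If, say, $\mu_1=-\nu$ with $0<\nu\le\frac12$, then $\mu_j\ge\nu$ for all $j\ne1$, and
\[
\sum_i\mu_i\lambda_i|x_i|\ \ge\ \nu\Big(\sum_{j\ne1}\lambda_j|x_j|-\lambda_1|x_1|\Big)\ \ge\ -\nu|\lambda\cdot x|\ \ge\ -\tfrac12|\lambda\cdot x| .
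\]
In both cases $x\notin F$, by (\ref{eq:Fh}).

\step{(ii) implies (i):} A neutral implementable SCF is unanimous.

\step{(i) implies (iii):} Suppose $\mu_1+\mu_2<0$. Choose $y_1,y_2>0$ with $h_1(y_1)/y_1+h_2(y_2)/y_2<0$. Let $\lambda$ be proportional to $(1/y_1,1/y_2,0,\dots,0)$, and let $x^*=(y_1,-y_2,0,\dots,0)$. Then $\lambda\cdot x^*=0$, and the inequality in (\ref{eq:Fh}) is strict at $x^*$. By continuity of $h_1$ and $h_2$, the point $x^*$ is interior to $F$. Lemma \ref{lem:bend} and Proposition \ref{prop:impl} give a neutral implementable SCF that is not a weighted welfare maximizer.
\end{proof}

\subsection{Discussions}

\noindent{\sc Intervals.} An interval of length $L$ has $h(y)=L-|y|/2$. Its index is $\frac12$ if $L$ is finite and $\infty$ otherwise. So Theorem \ref{th:index} contains Theorem \ref{th:MS}, with unanimity in place of neutrality.

\step{Norm balls.} Suppose $T_i=-T_i$. Negating a type and exchanging $a$ with $b$ preserves $u^a-u^b$ and changes the sign of $u^c-\frac12(u^a+u^b)$. Hence $\mu_i\ge0$. Thus the conclusion of Mishra and Sen holds whenever each type space is an open ball, centered at the origin, of some permutation-invariant norm. The Euclidean unit ball has $h(y)=\sqrt{3/2}\,\sqrt{1-y^2/2}$, so its index is exactly $0$.

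\step{Budgets.} The type space $\{u\gg0:\sum_au^a<1\}$ has $h(y)=1-\frac32|y|$ and index $-\frac12$. With two such agents there is a neutral implementable rule that is not a weighted welfare maximizer. The same is true with one such agent and one whose type space is a Euclidean ball. If one agent has a budget and all others have intervals, there is no such rule.

\step{PAD and implementability.} Mishra and Sen close their paper by asking about the equivalence of PAD and implementability in the absence of neutrality. By Theorem \ref{th:interval}, every onto SCF satisfying PAD on an open interval domain becomes implementable after a change of tie-breaking. This qualification is needed even under neutrality. Among the best alternatives of agent 1, choose one that agent 2 values least. This weighted welfare maximizer satisfies PAD and has neutral choice sets, but it is not weakly monotone for agent 2. See \cite{CMT} for more on tie-breaking when some weights are zero.

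\section{Conclusion}

On the domains studied here, a rule can depart from affine maximization only where two alternatives face no competition from a third. This describes all onto implementable rules on open interval domains and all unanimous implementable rules on open, convex and symmetric domains, in both cases up to tie-breaking. It also identifies the domains in the second class on which neutrality forces weighted welfare maximization.

Both descriptions start from a total tie, which is supplied by Lemma \ref{lem:tie} in one case and by unanimity in the other. We have not treated rules on general convex domains that lack such a tie, or the behavior of rules on the boundary of a closed domain.

\section*{Appendix A}

\noindent{\sc Proof of Lemma \ref{lem:bend}}

\medskip
\begin{proof}
Since the domain is symmetric and $\kappa(a)=\kappa(b)$, we have $F_{ab}=-F_{ab}=F_{ba}$. So we may assume $a\prec b$. Whether $x\in Q_{ab}$ belongs to $F_{ab}$ depends only on $(x_1,x_2)$, because the other agents have weight zero. Choose an open neighborhood $V$ of $(x_1^*,x_2^*)$, disjoint from $-V$, such that every $x\in Q_{ab}$ with $(x_1,x_2)\in V\cup(-V)$ lies in $F_{ab}$. Let $\psi$ be a smooth function with compact support in $V$ and $\psi(x_1^*,x_2^*)=1$. Put
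\[
\varphi(x)=\lambda\cdot x+\eta\,[\psi(x_1,x_2)-\psi(-x_1,-x_2)].
\]
For small $\eta>0$, this function is strictly increasing in $x_1$ and $x_2$. It is odd, it does not depend on the other coordinates, and it equals $\lambda\cdot x$ on $Q_{ab}\setminus F_{ab}$. So $U_{ab}=\{x\in Q_{ab}:\varphi(x)\ge0\}$ is an admissible set. If $\kappa=0$, use this set for all pairs. Otherwise use $U_{cd}=H_{cd}$ for the other pairs. Let $g$ be the resulting bent affine maximizer.

For small $\epsilon>0$, the vector $x=x^*-\epsilon\one$ lies in $F_{ab}$ and satisfies $\varphi(x)>0>\lambda\cdot x$. On its fiber, $g$ chooses $a$ although $W=\{b\}$. Suppose $g$ were an affine maximizer with parameters $(\lambda',\kappa')$ and maximizer sets $W'$. Then $W'=C^g=W$ near the contested profile $\tau$. Adding a small vector $z$ to one column of $\tau$ shows that $\lambda\cdot z\ge0$ if and only if $\lambda'\cdot z\ge0$. So $\lambda'=\lambda$. As $W'(\tau)=W(\tau)=A$, the function $\kappa'-\kappa$ is constant. Hence $W'=W$ everywhere, a contradiction.

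Finally, let $\kappa=0$. Call $t$ {\em generic} if $W(t)$ is a singleton and $\varphi(t^c-t^d)\ne0$ for all $c\ne d$. The generic profiles form a dense set that is invariant under permutations of the columns. Since $\varphi$ is odd, the choice of $g$ at a generic profile does not depend on $\prec$. So $g$ commutes with permutations on this set. By (P2), if $c\in C^g(t)$, then $g$ chooses $c$ on an open set with $t$ in its closure. Thus $c\in C^g(t)$ if and only if $t$ is a limit of generic profiles at which $g$ chooses $c$. It follows that $g$ is neutral.
\end{proof}

\end{document}
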